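# Sharp volume bounds for single-qubit and high-dimensional quantum memories

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum memory maps the set of all states to a smaller set of outputs. For a single qubit this set is an ellipsoid, and Chang *et al.* bounded the memory robustness by $v^{1/4}$, where $v$ is the normalized volume. In this work, we find the optimal bound and extend it beyond qubits. We prove that the robustness of a $d$-level memory is at most $d-2+v^{1/d}$, and that an amplitude damping channel attains this value for every $v$. The proof covers every $d\neq3$, and $d=3$ when $v\ge1/400$. For a qubit the bound is $v^{1/2}$, and we determine all attainable pairs of volume and robustness. As an intermediate step, we obtain a closed formula for the robustness whenever $d\ge4$ and the robustness exceeds $d-2$.

## I. Introduction

A quantum memory is useful in a network only if it can store part of an entangled state without destroying the entanglement. It must therefore be a channel that is not entanglement breaking (EB) [1,2]. Its quality can be measured by the memory robustness $QM$, the amount of noise needed to make it EB [3].

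Memories have been tested under several levels of trust in the devices [2,4–6]. Chang *et al.* [7] proposed a geometric test, which uses the ellipsoid of outputs of a single-qubit memory $\Lambda$. Starting from the relation between concurrence and steering ellipsoids [8,9], they showed that

$$QM(\Lambda)\le v^{1/4},\tag{1}$$

where $v$ is the volume of the ellipsoid relative to the Bloch ball. They also asked whether the geometric approach extends to higher dimensions. To our knowledge, Eq. (1) has not been improved, and no counterpart is known for $d\ge3$ levels.

In this work, we establish the sharp inequality

$$QM(\Lambda)\le d-2+v^{1/d}.\tag{2}$$

For a qubit, it replaces the right-hand side of Eq. (1) by its square, and we complement it with a sharp lower bound. For $d\ge4$, we also identify all channels of nonzero volume that saturate it. One case remains open: for qutrits with $v<1/400$ we prove only a slightly weaker bound.

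We connect the volume to the robustness through the largest eigenvalue of the Choi–Jamiołkowski (CJ) matrix. Yuan *et al.* [3] showed that this eigenvalue gives a lower bound on the robustness, which is exact for qubit outputs and inputs of dimension at most three. We need two further facts in high dimensions. A large eigenvalue forces a large volume, and a large robustness is given exactly by the eigenvalue.

Section II fixes the notation and recalls known results. Section III treats single-qubit memories, and Sec. IV treats higher dimensions. In Sec. V we work out the channels that saturate the bounds, and Sec. VI contains the outlook.

## II. Background knowledge

### A. Channel ellipsoid and output volume

Throughout, $\Lambda$ is a completely positive trace-preserving map on $d\times d$ matrices, with $d\geq2$. It acts on generalized Bloch vectors as $\mathbf n\mapsto\mathbf t+T\mathbf n$. The volume of the output set, divided by that of the state space, is

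$$v=|\det T|=|\det\Lambda|,\tag{3}$$

where $\det\Lambda$ is the determinant of $\Lambda$ as a linear map [10]. For $d=2$ the output set is the channel ellipsoid, and $v=3V^\Lambda/4\pi$ in the notation of Ref. [7].

We write $\mathrm{Ad}_A(X)=AXA^\dagger$ and $|A\rangle=\sum_i|i\rangle\otimes A|i\rangle$. Thus $\langle A|A\rangle=\mathrm{Tr}A^\dagger A=\|A\|_2^2$. A channel with Kraus operators $A_a$ has the CJ matrix $C=\sum_a|A_a\rangle\langle A_a|$, which satisfies $\mathrm{Tr}_{\rm out}C=\mathbb 1$ and $\mathrm{Tr}\,C=d$. We denote the largest eigenvalue of $C$ by $\lambda$.

### B. Quantum memory

A channel is EB if and only if its CJ matrix is separable [1]. As in Ref. [7], the memory robustness is

$$QM(\Lambda)=\min_{\Lambda'}\Big\{t\ge0\ \Big|\ \frac{\Lambda+t\Lambda'}{1+t}\text{ is EB}\Big\},\tag{4}$$

where $\Lambda'$ ranges over all channels. Equivalently,

$$1+QM(\Lambda)=\min\{s\mid C\le sC_E\text{ for some EB channel }E\}.\tag{5}$$

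The reduction criterion [11] states that a separable operator $S$ satisfies $S\le(\mathrm{Tr}_{\rm out}S)\otimes\mathbb 1$. Hence $C_E\le\mathbb 1$, and

$$1+QM(\Lambda)\ge\lambda.\tag{6}$$

For two qubits the criterion is also sufficient for separability, which gives

$$QM(\Lambda)=\max\{0,\lambda-1\}\qquad(d=2).\tag{7}$$

Indeed, the channel is EB if $\lambda\le1$. Otherwise, take the noise with CJ matrix $(\lambda\mathbb 1-C)/(2\lambda-1)$ and weight $t=\lambda-1$. The CJ matrix of the mixture is then at most $\mathbb 1$. Equations (6) and (7) are due to Yuan *et al.* [3], who state them with the noise restricted to EB channels.

## III. Quantifying single-qubit memory with the volume

The proof of Eq. (1) passes through the concurrence, which can be much larger than the robustness. We instead express the volume through the spectrum of $C$.

**Result 1.** *Every single-qubit channel satisfies*

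$$\max\Big\{0,\frac{3v^{1/3}-1}{2}\Big\}\le QM(\Lambda)\le v^{1/2}.\tag{8}$$

*Every pair $(v,QM)$ with $0\le v\le1$ that obeys these inequalities is realized by a channel. For $v>0$, the upper bound is attained exactly by the channels of Kraus rank at most two.*

*Proof.—* Let $c_1=\lambda\ge c_2\ge c_3\ge c_4\ge0$ be the eigenvalues of $C$. The operator

$$M=2C-\mathbb 1=\mathbb 1\otimes\mathbf t\cdot\boldsymbol\sigma+\sum_{i,j}T_{ji}\,\sigma_i^{\rm T}\otimes\sigma_j$$

has eigenvalues $m_i=2c_i-1$, which sum to zero. In $\mathrm{Tr}M^3$, all terms containing $\mathbf t$ vanish. The identity $\mathrm{Tr}\,\sigma_j\sigma_l\sigma_n=2i\epsilon_{jln}$ then gives $\mathrm{Tr}M^3=24\det T$. Four numbers with zero sum satisfy $\sum_im_i^3=3(m_1+m_2)(m_1+m_3)(m_1+m_4)$. Therefore

$$\det T=f_2f_3f_4,\qquad f_j=c_1+c_j-1.\tag{9}$$

This is a form of the volume formula of Ref. [8].

The eight sums $\pm f_2\pm f_3\pm f_4$ are the numbers $\pm m_i$. By Eq. (7),

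$$|f_2|+|f_3|+|f_4|=\max_i|m_i|\le1+2\,QM(\Lambda).$$

The arithmetic-geometric mean inequality now gives the lower bound.

The upper bound is trivial if $\lambda<1$. Otherwise $r=\lambda-1$ equals $QM(\Lambda)$, and $c_2+c_3+c_4=1-r$. Expanding Eq. (9), we obtain

$$v=r^2+r(c_2c_3+c_2c_4+c_3c_4)+c_2c_3c_4\ \ge\ r^2.$$

For $r>0$, equality holds exactly when $c_3=c_4=0$. Conversely, Kraus rank at most two implies $\lambda\ge1$ and $v=r^2$. Channels that fill the whole region are given in Sec. V A. $\square$

Result 1 is the complete answer to what the volume says about a single-qubit memory. For instance, at $v=1/16$, Eq. (1) gives $QM\le1/2$, whereas the true range runs from about $0.095$ to $1/4$.

The whole ellipsoid determines the robustness exactly. Mixing $\Lambda$ with white noise of weight $1-1/R$ shrinks its ellipsoid toward the origin by a factor $R$. By Eq. (7), the mixture is EB precisely when $R\ge1+2\,QM$. The nested tetrahedron criterion [8] then identifies $1+2\,QM$ as the smallest radius $R\ge1$ of an origin-centered ball that contains a tetrahedron enclosing the ellipsoid. This combination of known facts gives a geometric memory monotone of the kind asked for in Ref. [7].

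## IV. Quantifying high-dimensional memory with the volume

For $d\ge3$, neither Eq. (7) nor Eq. (9) is available. We derive a replacement for each before stating the main result.

Both derivations use the following normal form. Suppose that $\lambda=d-1+\eta$ with $0<\eta\le1$. Diagonalizing $C$ gives mutually orthogonal Kraus operators $K,A_1,A_2,\dots$ with $\|K\|_2^2=\lambda$. Unitaries before and after the channel do not change $v$, $\lambda$, or $QM$. We may thus take $K=\mathrm{diag}(k_1,\dots,k_d)$ with $0\le k_1\le\dots\le k_d\le1$. With $\delta_i=1-k_i^2$, we have

$$\sum_aA_a^\dagger A_a=\mathrm{diag}(\delta_1,\dots,\delta_d),\qquad\sum_i\delta_i=1-\eta,\qquad\mathrm{Tr}KA_a=0.\tag{10}$$

In particular $k_1^2\ge\eta$, so $K$ is invertible.

### A. The largest eigenvalue and the volume

We use three standard matrix facts [12].

1. If the Hermitian part $\mathrm{Re}\,M$ of a matrix is positive definite, then $|\det M|\ge\det\mathrm{Re}\,M$ (Ostrowski–Taussky).
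2. The function $\log\det$ is concave on positive definite matrices.
3. The product of the $n$ largest singular values is submultiplicative for every $n$ (Horn).

**Result 2.** *Every $d$-level channel satisfies*

$$\lambda\le d-1+v^{1/d}.\tag{11}$$

*Proof.—* For $d=2$ this follows from Eq. (6) and Result 1. Let $d\ge3$. We may assume the normal form (10), and we must show that $v\ge\eta^d$.

*Step 1: removing the leading Kraus operator.* Put $B_a=A_aK^{-1}$ and $\mathcal N=\sum_a\mathrm{Ad}_{B_a}$. Then $\Lambda=(\mathrm{id}+\mathcal N)\circ\mathrm{Ad}_K$, so

$$v=|\det(\mathrm{id}+\mathcal N)|\prod_ik_i^{2d}.\tag{12}$$

Moreover, $\sum_aB_a^\dagger B_a=\mathrm{diag}(\gamma_i)$ with $\gamma_i=\delta_i/k_i^2$ and $\gamma_1\ge\dots\ge\gamma_d$. Let $e_m$ be the elementary symmetric polynomials of the $\gamma_i$. Since $k_i^{-2}=1+\gamma_i$,

$$\frac{\eta}{\prod_ik_i^2}=\prod_i(1+\gamma_i)-\sum_i\gamma_i\prod_{j\ne i}(1+\gamma_j)=\sum_{m=0}^d(1-m)e_m\le1-e_2.\tag{13}$$

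In particular $e_2<1$. We will prove that

$$|\det(\mathrm{id}+\mathcal N)|\ge(1-e_2)^{(d+3)/2}.\tag{14}$$

Because $(d+3)/2\le d$, Eqs. (12)–(14) give $v\ge\eta^d$.

*Step 2: balancing the noise.* The number $\gamma_1$ can be large even when $e_2$ is small, so we rescale the first level. Let $\gamma'=\gamma_2+\dots+\gamma_d$, and define $D=\mathrm{diag}(D_1,D_2,\dots,D_2)$ as follows.

- If $\gamma_1\ge\gamma'$, set $D_1=\gamma_1$ and $D_2=\gamma'$.
- If $\gamma_1<\gamma'$, set $D_1=D_2=(\gamma_1+\gamma')/2$.

In both cases $D_1D_2\le e_2$. In the second case this follows from $\sum_i\gamma_i^2\le(\gamma_1+\gamma')^2/2$.

Add a small $\varepsilon>0$ to $D_1$ and $D_2$. Then

$$D_1\ge D_2>0,\qquad c:=D_1D_2<1,\qquad\frac{\gamma_1}{D_1}+\frac{\gamma'}{D_2}\le2.$$

Conjugating $\mathcal N$ by $\mathrm{Ad}_{D^{1/4}}$ leaves $\det(\mathrm{id}+\mathcal N)$ unchanged. The conjugated map $\tilde{\mathcal N}$ has Kraus operators $D^{1/4}Y_aD^{1/4}$, where

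$$Y_a=B_aD^{-1/2},\qquad\sum_a\|Y_a\|_2^2\le2.$$

*Step 3: reduction to one Hermitian Kraus operator.* For Hermitian $H$ and $H'$, the Hermitian part of $\mathrm{Ad}_{H+iH'}$ in the Hilbert–Schmidt inner product is $\mathrm{Ad}_H+\mathrm{Ad}_{H'}$. Splitting each $Y_a$ into its two Hermitian components preserves the sum of squared norms. Therefore $\mathrm{Re}(\mathrm{id}+\tilde{\mathcal N})$ is a convex combination of maps

$$\mathrm{id}+\mathrm{Ad}_H,\qquad H=D^{1/4}YD^{1/4},\qquad Y=Y^\dagger,\qquad\|Y\|_2^2\le2.$$

Such a map has eigenvalues $1+h_ih_j$, where $h_1,\dots,h_d$ are the eigenvalues of $H$ in order of decreasing modulus.

Let $y_1\ge\dots\ge y_d$ be the singular values of $Y$. For $2\le n\le d$, Horn's inequality gives

$$\prod_{j=2}^n|h_1h_j|=|h_1|^{n-2}\prod_{i=1}^n|h_i|\le\prod_{j=2}^n\big(\sqrt c\,y_1y_j\big).$$

This weak log-majorization implies the corresponding inequality for sums of squares [12]. Hence

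$$h_1^2\sum_{j\ge2}h_j^2\le c\,y_1^2\sum_{j\ge2}y_j^2\le c\,\Big(\frac{\|Y\|_2^2}{2}\Big)^2\le c.\tag{15}$$

The Lemma in the Appendix shows that, under Eq. (15), all $1+h_ih_j$ are positive and their product is at least $(1-c)^{(d+3)/2}$. By concavity of $\log\det$, the same lower bound holds for $\det\mathrm{Re}(\mathrm{id}+\tilde{\mathcal N})$. By the Ostrowski–Taussky inequality, it holds for $|\det(\mathrm{id}+\mathcal N)|$. Letting $\varepsilon\to0$ proves Eq. (14). $\square$

A related known inequality states that no relaxation rate of a Lindblad generator exceeds $1/d$ times the sum of all rates [13]. Applied to $\Lambda-\mathrm{id}$, it leads to Eq. (11) with $dF$ in place of $\lambda$, where $F$ is the entanglement fidelity. That version is weaker, because $dF\le\lambda$, and it does not suffice for what follows.

### B. The largest eigenvalue and the robustness

Equation (6) points in the wrong direction for an upper bound on the robustness. We now show that it is an equality above the threshold

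$$\theta_3=3-\frac{\sqrt3}{2},\qquad\theta_d=d-1\quad(d\ge4).$$

**Result 3.** *Let $d\ge3$. If $1+QM(\Lambda)>\theta_d$, then $QM(\Lambda)=\lambda-1$.*

*Proof.—* We first prove the formula under the assumption $\lambda>\theta_d$. We then show that this assumption always holds.

*Step 1: an explicit EB channel.* Assume $\lambda>\theta_d$ and use the normal form (10). Let $H\ne0$ be Hermitian with $\mathrm{Tr}K^2H=0$, and let $\Pi_1,\dots,\Pi_d$ be the projectors onto an eigenbasis of $H$.

The rank-one operators $K\Pi_m/\|K\Pi_m\|_2$ are the Kraus operators of an EB channel $E_H$. They are orthonormal, so the CJ matrix of $E_H$ is the projector onto their span. This span contains the orthogonal vectors $|K\rangle$ and $|KH\rangle$. Thus

$$C_{E_H}\ge\frac{|K\rangle\langle K|}{\lambda}+\frac{|KH\rangle\langle KH|}{\|KH\|_2^2}.\tag{16}$$

Write $K^{-1}A_a=H_a+iH_a'$ with Hermitian $H_a$ and $H'_a$. The condition $\mathrm{Tr}KA_a=0$ gives $\mathrm{Tr}K^2H_a=\mathrm{Tr}K^2H'_a=0$. We also have

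$$|A_a\rangle\langle A_a|\le2|KH_a\rangle\langle KH_a|+2|KH'_a\rangle\langle KH'_a|.$$

Let $H$ range over the nonzero operators in the list $H_a,H'_a$. Let $E$ be the mixture of the channels $E_H$ with probabilities $2\|KH\|_2^2/\kappa$, where $\kappa$ is the normalization. Equation (16) gives

$$C_E\ge\frac{|K\rangle\langle K|}{\lambda}+\frac1\kappa\sum_a|A_a\rangle\langle A_a|.$$

Hence $C\le\lambda C_E$ provided that $\kappa\le\lambda$. If there are no operators $A_a$, the construction with any basis already gives $C\le\lambda C_E$.

To estimate $\kappa$, we use $2H^2+2H'^2=GG^\dagger+G^\dagger G$ for $G=H+iH'$. Together with Eq. (10), this yields

$$\begin{aligned}\kappa&=\sum_a\big(\|A_a\|_2^2+\|K^{-1}A_aK\|_2^2\big)\le1-\eta+\sum_j\frac{\delta_jk_j^2}{k_1^2}\\&\le1-\eta+(1-k_1^2)+\frac{k_1^2-\eta}{k_1^2}\le3-\eta-2\sqrt\eta.\end{aligned}\tag{17}$$

The second line uses $\sum_{j\ge2}\delta_j=k_1^2-\eta$ and $k_1^2+\eta/k_1^2\ge2\sqrt\eta$.

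Thus $\kappa\le\lambda=d-1+\eta$ whenever $2\eta+2\sqrt\eta\ge4-d$. This always holds for $d\ge4$. For $d=3$ it holds when $\eta\ge1-\sqrt3/2$. By Eqs. (5) and (6), we conclude that $\lambda>\theta_d$ implies $1+QM=\lambda$.

*Step 2: a continuity argument.* Now assume only that $1+QM(\Lambda)>\theta_d$.

The problem (5) amounts to minimizing $s$ over separable $S\ge C$ with $\mathrm{Tr}_{\rm out}S\le s\mathbb 1$, since a deficit in the marginal can be filled with a product operator. It is strictly feasible, as one sees by taking $S$ to be a large multiple of the identity. Conic duality [14] therefore gives an operator $W\ge0$ and an input state $\sigma$ such that

$$\mathrm{Tr}\,WC=1+QM(\Lambda),\qquad\langle x,y|W|x,y\rangle\le\langle x|\sigma|x\rangle$$

for all unit vectors $x$ and $y$. Mix $\sigma$ with a little white noise and shrink $W$ accordingly. Then $\sigma$ is invertible, and $s_0:=\mathrm{Tr}\,WC$ still exceeds $\theta_d$.

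With $\sigma$ acting on the input factor, define

$$W_0=\sigma^{-1/2}W\sigma^{-1/2},\qquad\rho=\sigma^{1/2}C\sigma^{1/2}.$$

Then $\rho$ is a state with $\mathrm{Tr}\,W_0\rho=s_0$. The operator $W_0$ is positive semidefinite, and its expectation in any separable state is at most one.

Let $\phi$ be a unit eigenvector for the largest eigenvalue $\mu$ of $W_0$, so that $\mu\ge s_0>d-1$. If $\phi$ has Schmidt rank $n$, some product state has squared overlap at least $1/n$ with it. This forces $\mu\le n$, so $n=d$.

For $0\le t\le1$, the state $\omega_t=(1-t)|\phi\rangle\langle\phi|+t\rho$ therefore has an invertible input marginal $\sigma_t$. The operators

$$C_t=\sigma_t^{-1/2}\omega_t\,\sigma_t^{-1/2}$$

are the CJ matrices of a continuous family of channels $\Lambda_t$, with $\Lambda_1=\Lambda$. Let $\lambda_t$ be their largest eigenvalues. Since $C_0$ has rank one, $\lambda_0=d$.

If $C_t\le sC_E$ for an EB channel $E$, then $\omega_t$ is bounded by $s$ times a separable state. It follows that $s\ge\mathrm{Tr}\,W_0\omega_t\ge s_0$. Hence $1+QM(\Lambda_t)\ge s_0$ for all $t$.

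By Step 1, $\lambda_t$ can never lie in the interval $(\theta_d,s_0)$. It is continuous and starts above $\theta_d$, so $\lambda_1>\theta_d$. Step 1 now applies to $\Lambda$. $\square$

### C. The volume bound

We can now state the main result. For $0\le\eta\le1$ and a state $\tau$ orthogonal to $|1\rangle$, define the single-level amplitude damping channel

$$\mathcal E_{\eta,\tau}(\rho)=K_\eta\rho K_\eta+(1-\eta)\langle1|\rho|1\rangle\,\tau,\qquad K_\eta=\mathrm{diag}(\sqrt\eta,1,\dots,1).\tag{18}$$

**Result 4.** *Let $\Lambda$ be a $d$-level channel. If $d\ne3$, or if $d=3$ and $v\ge1/400$, then*

$$QM(\Lambda)\le d-2+v^{1/d}.$$

*For each such $d$ and $v$, the channels (18) with $\eta=v^{1/d}$ attain equality. For $d\ge4$ and $v>0$, they are the only ones that do, up to unitaries before and after the channel. Every qutrit channel satisfies*

$$QM(\Lambda)\le1+\max\{v^{1/3},\,1-\sqrt3/2\}.$$

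*Proof.—* The bound for $d=2$ is Result 1. For $d\ge3$, either $1+QM\le\theta_d$, or Results 3 and 2 give $1+QM=\lambda\le d-1+v^{1/d}$. This proves both inequalities, since $(1-\sqrt3/2)^3<1/400$. Equality for the channels (18) is verified in Sec. V B.

Suppose that $d\ge4$, $v>0$, and equality holds. Result 3 gives $\lambda=d-1+\eta$ with $v=\eta^d$. Since $(d+3)/2<d$, Eqs. (12)–(14) force $e_2=0$. Hence $\delta_j=0$ for $j\ge2$, so $K=K_\eta$ and $A_a=|u_a\rangle\langle1|$ for some vectors $u_a$. The condition $\mathrm{Tr}KA_a=0$ gives $\langle1|u_a\rangle=0$, which is the form (18). $\square$

The constant $d-2$ is the robustness of a perfect memory with $d-1$ levels. The volume thus limits how much a memory can gain from its last level. In particular, for $d\neq3$, a memory that erases even one direction of the state space is no more robust than a perfect $(d-1)$-level memory.

For good memories, the volume also fixes the robustness to first order. The quantity $\mathrm{Tr}\,C^2$ is the sum of the $d^2$ squared singular values of $\Lambda$, so it is at least $d^2v^{2/d^2}$. It is also at most $d\lambda$ and at most $\lambda^2+(d-\lambda)^2$. If $v^{2/d^2}\ge1/2$, these estimates and Eq. (6) give

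$$1+QM(\Lambda)\ge\frac d2\Big(1+\sqrt{2v^{2/d^2}-1}\Big).\tag{19}$$

Comparing with Result 4, we find for every fixed $d$, uniformly over all channels,

$$QM(\Lambda)=d-1-\frac{1-v}{d}+O\big((1-v)^2\big)\qquad(v\to1).$$

## V. Examples

### A. Depolarizing channel

The single-qubit depolarizing channel $\rho\mapsto P\rho+(1-P)\mathbb 1/2$, with $0\le P\le1$, has $v=P^3$ and $\lambda=(1+3P)/2$. It attains the lower bound in Eq. (8).

To fill the rest of the region for a given $v>0$, take $\mathbf t=0$ and

$$T=\mathrm{diag}(a,a,v/a^2),\qquad v^{1/2}\le a\le v^{1/3}.$$

Since $a\le v/a^2\le1$, this is a mixture of the identity, complete dephasing, and complete depolarization. Its robustness is $\max\{0,(2a+v/a^2-1)/2\}$. As $a$ varies, this moves continuously between the two bounds in Eq. (8).

The lower bound can be used without trusting the input states, provided they are qubits. Four outputs span a tetrahedron whose volume $V_4$ is $v$ times that of the input tetrahedron. A tetrahedron in the Bloch ball has volume at most $8/(9\sqrt3)$. Hence $9\sqrt3\,V_4/8\le v$ for any inputs, with equality when they are pure and form a regular tetrahedron. Four such inputs therefore certify the exact robustness of a depolarizing channel. Determinant tests of this type were used for entanglement detection in Ref. [15].

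### B. Amplitude damping channel

The channel (18) multiplies each of the $2(d-1)$ coherences $|1\rangle\langle j|$ and $|j\rangle\langle1|$, $j\geq2$, by $\sqrt\eta$. It fixes every operator supported on the levels $2,\dots,d$. It sends $|1\rangle\langle1|$ to $\eta|1\rangle\langle1|$ plus such an operator. Its matrix is therefore triangular, and $v=\eta^d$.

Since $K_\eta$ is one of its Kraus operators, $\lambda\ge\|K_\eta\|_2^2=d-1+\eta$. Equation (6) gives

$$QM(\mathcal E_{\eta,\tau})\ge d-2+v^{1/d},$$

which matches the upper bound of Result 4.

For $d=2$ the robustness is $\eta=v^{1/2}$, while the concurrence of the CJ state is $\sqrt\eta=v^{1/4}$. The fourth root in Eq. (1) is thus optimal for the concurrence [9], but not for the robustness.

## VI. Discussion

We have found the largest memory robustness compatible with a given output volume. It equals $d-2+v^{1/d}$ and is reached when a single level decays. For qubits we obtained the full set of attainable values. For $d\ge4$ we also showed that a robustness above $d-2$ can be read off from one eigenvalue, with no optimization over separable operators.

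Two questions remain. Does Eq. (2) hold for qutrits with $v<1/400$? Result 2 is valid there, so the gap comes only from the estimate (17). In that range we know that the optimal bound lies between $1+v^{1/3}$ and $1.136$. Second, what is the smallest robustness at a given volume for $d\ge3$? Equation (19) answers this only to first order near $v=1$.

## Appendix: A product inequality

**Lemma.** *Let $d\ge3$ and $0<c<1$. Let $h_1,\dots,h_d$ be real numbers with $|h_1|=\max_i|h_i|$ and $h_1^2\sum_{j\ge2}h_j^2\le c$. Then all $1+h_ih_j$ are positive, and*

$$\prod_{i,j=1}^d(1+h_ih_j)\ge(1-c)^{(d+3)/2}.$$

*Proof.—* Put $g=h_1^2$, $q=\sum_{j\ge2}h_j^2$, and $L=-\log(1-c)\ge c$. Then $gq\le c$ and $q\le(d-1)g$. For $(i,j)\ne(1,1)$ we have $h_i^2h_j^2\le gq\le c$, which gives the positivity. We must show that

$$\Sigma:=\sum_{i,j}\log(1+h_ih_j)\ge-\frac{d+3}{2}L.$$

By concavity, $\log(1-y)\ge-Ly/c$ for $0\le y\le c$. Let $I$ be an index set with $h_i^4\le c$ for all $i\in I$. Separating the odd and even powers in the series for the logarithm gives

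$$\begin{aligned}\sum_{i,j\in I}\log(1+h_ih_j)&=\sum_{n\text{ odd}}\frac1n\Big(\sum_{i\in I}h_i^n\Big)^2+\frac12\sum_{i,j\in I}\log(1-h_i^2h_j^2)\\&\ge\Big(\sum_{i\in I}h_i\Big)^2-\frac L{2c}\Big(\sum_{i\in I}h_i^2\Big)^2.\end{aligned}\tag{A1}$$

*Case $g^2\le c$.* Apply Eq. (A1) to all indices. Since

$$(g+q)^2=g^2+2gq+q^2\le c+2c+(d-1)c,$$

we obtain $\Sigma\ge-(d+2)L/2$.

*Case $g^2>c$.* Now $q^2\le c^2/g^2\le c$. For $j\geq2$ put $x_j=h_1h_j$, and let $X=\sum_{j\ge2}x_j$. Then $\sum_jx_j^2\le c$ and $X^2\le(d-1)c$. Equation (A1) with $I=\{2,\dots,d\}$ gives

$$\sum_{i,j\ge2}\log(1+h_ih_j)\ge\frac{X^2}{g}-\frac L2.\tag{A2}$$

For $|x|<1$ one has $-\log(1-x)\ge x+x^2/4$, because the second derivative of the left side is at least $1/4$ and, on $[-1,0]$, direct integration gives $|x|-\log(1+|x|)=\int_0^{|x|}\frac{u\,du}{1+u}\ge x^2/4$, while for $x\ge0$ the power series gives the claim. Writing $\log(1+x)=-\log(1-x)+\log(1-x^2)$, we find

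$$2\sum_{j\ge2}\log(1+x_j)\ge2X-2\Big(\frac Lc-\frac14\Big)\sum_{j\ge2}x_j^2\ge2X-2L+\frac c2.\tag{A3}$$

Finally, set $b=1/g+1/2$. The inequality $\log(1+g)\ge2g/(2+g)=1/b$ and the relation $1/b+2X+bX^2\ge0$ give

$$\log(1+g)+2X+\frac{X^2}{g}\ge-\frac{X^2}{2}\ge-\frac{d-1}{2}c.\tag{A4}$$

Combining Eqs. (A2)–(A4), we obtain

$$\Sigma\ge-\frac{d-2}{2}c-\frac52L\ge-\frac{d+3}{2}L.\qquad\square$$
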